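\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Least Sparse Basis of a High-dimensional Gaussian Vector\\ and a Sharp Gaussian Dvoretzky--Rogers Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
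In this paper, we determine how small a change of orthonormal basis can make the $k$ largest coordinates of a centered Gaussian vector in $\R^n$. This is the extreme opposite to the one in the Mallat--Zeitouni problem. The minimal expected mean square of these coordinates is found up to a factor $1+o(1)$, for every $k$ and every spectrum $\lambda_1\ge\dots\ge\lambda_n$ in which no eigenvalue carries a fixed share of the trace. When $k=o(n)$, it is given by a deterministic allocation problem and lies between $2$ and $4$ times $n^{-1}\sum_i\lambda_i\log\min(i,n/k)$. Both constants are sharp. The lower bound rests on a geometric theorem: every symmetric convex set of non-negligible Gaussian measure contains a rotated copy of $(1-\ep)\{\bm u:\sum_{i\le j}u_i^2\le2\log j\text{ for all }j\}$, apart from boundedly many coordinates. As applications, we obtain a Sudakov minoration with optimal constant in terms of the spectral entropy, and we quantify the loss incurred by Hadamard rotations.
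\end{abstract}

\noindent\textbf{MSC2020.} Primary 60G15, 62H25; secondary 52A23, 60G70.

\noindent\textbf{Keywords.} Covariance spectrum, Gaussian maxima, nonlinear approximation, Sudakov minoration.

\section{Introduction}\label{sec1}

Many procedures in statistics and signal processing are governed by the few largest coordinates of the data in a chosen orthonormal basis. Thresholding and transform coding work well when these coordinates carry most of the energy. Other tasks call for the opposite. The step of a uniform quantizer is set by the largest coordinate, which is why weights and activations of neural networks are rotated before they are quantized \cite{QuaRot,QuIP,Spin}. The largest coordinate also sets the width of a simultaneous confidence box. A rotation preserves the eigenvalues of the covariance matrix and nothing else, so it is natural to ask which values of the largest coordinates a given spectrum allows.

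One end of this range has been studied closely. Mallat and Zeitouni \cite{MZ} conjectured that, for a Gaussian vector, the eigenbasis maximizes the expected energy of the $k$ largest coordinates, and they proved it for $k=1$. Litvak and Tikhomirov \cite{LT} proved the corresponding statement for the reconstruction error up to an absolute constant. Recently, Gao, Ji and Liu \cite{GJL} showed that the eigenbasis retains the maximal energy up to a factor $1+O(k^{-1/2})$. Thus the maximum is known asymptotically as $k\to\infty$. The exact conjecture remains open, and we do not address it.

This paper determines the other end. For $\bm x\in\R^n$ with ordered squares $x_{(1)}^2\ge\dots\ge x_{(n)}^2$, put $T_k(\bm x)=k^{-1}\sum_{j\le k}x_{(j)}^2$. Given $\bm\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\ge\dots\ge\lambda_n\ge0$ and $\lambda_1>0$, we study the \emph{minimal peak energy}
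\begin{equation}\label{core}
W_k=\min_{\bm U\in O(n)}\E\,T_k(\bm U\bm\Lambda^{1/2}\bm g),\qquad \bm g\sim\mathcal N(\bm0,\bm I_n).
\end{equation}
In particular, $W_1$ is the least value of $\E\max_lX_l^2$ over all centered Gaussian vectors whose covariance matrix has these eigenvalues.

Three lines of work bear on \eqref{core}, all for $k=1$. The first concerns equal nonzero eigenvalues. The lemma of Dvoretzky and Rogers \cite{DR} gives the logarithmic order in that case, and Schechtman and Schmuckenschl\"ager \cite{SS} showed that the cube has the largest Gaussian measure among symmetric convex bodies in John's position. The second concerns random series in special systems, namely characters \cite{MP,SZ} and orthonormal systems with bounded moments \cite{KT}. The third is Talagrand's majorizing measure theorem \cite{Tal}. Its convex hull form readily gives $W_1\ge c\,n^{-1}\sum_i\lambda_i\log(i+1)$ with an unspecified constant $c$. To our knowledge, the first-order asymptotics of \eqref{core} for a general spectrum have not been determined, even for $k=1$. It turns out that they are not given by any fixed multiple of this sum.

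We make the following contributions.
\begin{itemize}
\item We identify a body of which every symmetric convex set of Gaussian measure at least $\delta$ contains a rotated copy (Theorem \ref{thmgeo}). The statement is dimension free and its constant is optimal.
\item We determine $W_k$ up to a factor $1+o(1)$ for all $1\le k\le n$, whenever $\lambda_1=o(\tr\bm\Lambda)$ (Theorems \ref{thmmain} and \ref{thmprop}). No regularity of the spectrum is required. The proof constructs asymptotically optimal bases.
\item We show that Hadamard rotations of the eigenbasis lose a factor $2$ for the spectrum $\lambda_i=1/i$ and an unbounded factor for other spectra. We also bound Gaussian critical values from below by the spectral entropy, with the optimal constant.
\end{itemize}

Section \ref{sec2} states the main results and works out two examples. Section \ref{sec3} contains the applications. Auxiliary lemmas and all proofs are given in Appendices \ref{appA}--\ref{appD}.

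\medskip\noindent\textbf{Notations.} Matrices and vectors are set in bold, $|\cdot|$ is the Euclidean norm, and $\bm e_i$ is the $i$-th coordinate vector. The symbol $\bm g$ always denotes a standard Gaussian vector, and $\xi$ a standard normal variable. The $i$-th largest eigenvalue of a symmetric matrix $\bm A$ is $\lambda_i(\bm A)$. We put $\bar\lambda=n^{-1}\tr\bm\Lambda$, $\bm\lambda=(\lambda_1,\dots,\lambda_n)$ and $a\wedge b=\min(a,b)$. Limits are taken as $n\to\infty$, with $k$ and $\bm\Lambda$ depending on $n$, and $a_n\sim b_n$ means $a_n/b_n\to1$.

\section{Asymptotic Results for the Minimal Peak Energy}\label{sec2}

The answer takes different forms when $k=o(n)$ and when $k$ is proportional to $n$. Section \ref{sec21} introduces the objects needed in the first case, and Section \ref{sec22} states the theorems.

\subsection{Some preliminary definitions}\label{sec21}

\begin{definition}
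For $L\in(0,\infty]$, let $h_j=(\log j)\wedge L$ and
\[
\mathcal U_L=\Big\{\bm u\in\R^d:\ \sum_{i\le j}u_i^2\le2h_j\ \text{ for all }j\le d\Big\}.
\]
For $\bm p\in[0,\infty)^d$, which we call a \emph{profile}, define
\[
\Gamma_L(\bm p)=\max_{\bm u\in\mathcal U_L}\sum_{i=1}^du_i\sqrt{p_i}.
\]
\end{definition}

The same functional describes the ground state of Derrida's generalized random energy model \cite{CCP,Der}, where it comes from a given tree structure. Here no such structure is assumed.

For $k<n$ and $n$ large, we set
\begin{equation}\label{LmH}
L=\log\frac nk,\qquad m=\Big\lfloor\frac n{\log n}\Big\rfloor,\qquad H=\frac1n\sum_{i=1}^n\lambda_ih_i=H'+H'',
\end{equation}
where $H'$ and $H''$ collect the terms with $i\le m$ and $i>m$, respectively. Let $\mathcal D$ be the set of nonnegative $n\times n$ matrices $\bm D$ such that
\[
\sum_{l=1}^nD_{li}=1\quad\text{for every }i,\qquad\sum_{i>m}D_{li}\le1\quad\text{for every }l,
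\]
and define
\begin{equation}\label{var}
t_k=\min_{\bm D\in\mathcal D}\ \max_{1\le l\le n}\ \Gamma_L(\lambda_1D_{l1},\dots,\lambda_nD_{ln}).
\end{equation}
One may read $D_{li}$ as the share of the $i$-th eigenvalue that is placed on coordinate $l$. Problem \eqref{var} involves neither randomness nor orthogonality.

\subsection{Main results}\label{sec22}

We begin with the geometric theorem, which needs no assumption.

\begin{theorem}\label{thmgeo}
{\normalfont[A common inner body].} For all $\ep,\delta\in(0,1)$ there is an integer $j_0=j_0(\ep,\delta)$ with the following property. If $d\ge1$ and $K\subset\R^d$ is closed, convex and symmetric with $\Pp(\bm g\in K)\ge\delta$, then there is an orthonormal basis $\bm f_1,\dots,\bm f_d$ such that
\[
(1-\ep)\sum_{i>j_0}u_i\bm f_i\in K\qquad\text{for all }\bm u\in\mathcal U_\infty.
\]
In particular, $K$ contains an ellipsoid with semi-axes $(1-\ep)\sqrt{2\log i}$, $j_0<i\le d$.
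\end{theorem}

\begin{remark}
The factor $1-\ep$ cannot be replaced by a constant $c>1$. The cube with half-side $a=\sqrt{2\log d}$ has Gaussian measure tending to one. If it contains a centered ball of radius $r$ in the range of a projection $\bm P$, then $r^2P_{ll}\le a^2$ for all $l$, so $r^2\tr\bm P\le a^2d$. The axes with $i>d/\log d$ would give such a ball with $r\sim ca$ and $\tr\bm P\sim d$.
\end{remark}

\begin{assumption}\label{as}
One of the following holds.

(i) [Sparse budgets]. $H/\bar\lambda\to\infty$.

(ii) [Proportional budgets]. $k/n\to\kappa\in(0,1]$ and $\lambda_1/\tr\bm\Lambda\to0$.
\end{assumption}

Condition (i) forces $k/n\to0$, because $H\le L\bar\lambda$. Conversely, $H/\bar\lambda\ge h_j(1-j\lambda_1/\tr\bm\Lambda)$ for every $j$, so (i) holds if $k/n\to0$ and $\lambda_1/\tr\bm\Lambda\to0$. For spectra without a dominant eigenvalue, the two cases therefore cover every sequence of budgets after passing to subsequences.

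\begin{theorem}\label{thmmain}
{\normalfont[Sparse budgets].} Under Assumption \ref{as}(i), $W_k\sim t_k^2$.
\end{theorem}

\begin{corollary}\label{corH}
Under Assumption \ref{as}(i),
\[
(2-o(1))H\ \le\ W_k\ \le\ (2+o(1))\big(\sqrt{H'}+\sqrt{H''}\big)^2\ \le\ (4+o(1))H.
\]
If in addition $H'\wedge H''=o(H)$, then
\begin{equation}\label{closed}
W_k\sim\frac2n\sum_{i=1}^n\lambda_i\log\min\Big(i,\frac nk\Big).
\end{equation}
\end{corollary}

\begin{remark}
In the construction behind Theorem \ref{thmmain}, each leading eigenvalue is spread over its own group of coordinates, and different groups are disjoint. When $H''=o(H)$, the size of the $i$-th group can be taken roughly proportional to $\lambda_ih_i$. The coordinate variances are then unequal: they are largest on the groups of the first eigenvalues.
\end{remark}

The remaining case is elementary, and we include it to complete the picture.

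\begin{theorem}\label{thmprop}
{\normalfont[Proportional budgets].} Under Assumption \ref{as}(ii), $W_k\sim\bar\lambda\,\E[\xi^2\mid\xi^2>q]$, where $q\ge0$ satisfies $\Pp(\xi^2>q)=\kappa$. Every basis with equal coordinate variances is asymptotically optimal.
\end{theorem}

\subsection{Two examples}\label{sec23}

\begin{example}\label{ex1}
Let $\lambda_i=1/i$ and $k=o(n)$. Then $nH\sim L\log n-L^2/2$ and $nH''=O(L\log\log n)$, so \eqref{closed} gives
\[
W_k\sim\frac{2L\log n-L^2}n,\qquad\text{and in particular}\qquad W_1\sim\frac{(\log n)^2}n.
\]
For $\lambda_i=1/(i\log^2(i+1))$ the trace is bounded, but Assumption \ref{as}(i) still holds with $k=1$. In this case \eqref{closed} gives $W_1\sim2n^{-1}\log\log n$.
\end{example}

\begin{example}\label{ex2}
Consider a spiked spectrum. Fix $\alpha>0$ and $\vartheta\in(0,1)$, let $k=o(n)$, and put $r=\lfloor(n/k)^\vartheta\rfloor$. Let $\lambda_i=1+\alpha n/r$ for $i\le r$ and $\lambda_i=1$ otherwise. Then
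\begin{equation}\label{spike}
\frac{W_k}{2L}\to
\begin{cases}
1+\alpha,&\alpha\le\vartheta/(1-\vartheta),\\[2pt]
\big(\sqrt{\alpha\vartheta}+\sqrt{1-\vartheta}\big)^2,&\alpha>\vartheta/(1-\vartheta).
\end{cases}
\end{equation}
Below the transition, no rotation does better to first order than independent coordinates of variance $\bar\lambda$. Since $H\sim(1+\alpha\vartheta)L$, formula \eqref{closed} fails here. Taking $\alpha=1/\vartheta$ and $\vartheta\downarrow0$ shows that the constant $4$ in Corollary \ref{corH} is sharp.
\end{example}

\section{Applications to Rotations and to Simultaneous Inference}\label{sec3}

\subsection{Hadamard rotations}

A common way to reduce peaks is to spread every eigenvector evenly over all coordinates. The next result bounds what this can achieve.

\begin{corollary}\label{corflat}
Suppose that Assumption \ref{as}(i) holds and that all entries of $\bm U\in O(n)$ equal $\pm n^{-1/2}$. Then, for every $\ep>0$, with probability tending to one,
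\[
T_k(\bm U\bm\Lambda^{1/2}\bm g)\ge(1-\ep)\,\Gamma_L(\bm\lambda/n)^2.
\]
\end{corollary}

For $k=1$, the vector with $u_1=0$ and $u_i=\sqrt{2/i}$ for $i\ge2$ lies in $\mathcal U_L$. For the two spectra of Example \ref{ex1}, it shows that $\Gamma_L(\bm\lambda/n)^2$ is at least $(2-o(1))(\log n)^2/n$ and $(2-o(1))(\log\log n)^2/n$, respectively. Every Hadamard rotation of the eigenbasis therefore loses at least a factor $2-o(1)$ in the first case and $(1-o(1))\log\log n$ in the second.

\subsection{A sharp minoration by the spectral entropy}

In genetics, familywise critical values are often computed from an effective number of tests that depends only on the eigenvalues of the correlation matrix \cite{Che,LJ}. Theorem \ref{thmgeo} gives a floor for any valid rule of this kind. Let $\rho_i=\lambda_i/\tr\bm\Lambda$ and $S=-\sum_i\rho_i\log\rho_i$, so that $e^S$ is the effective rank of \cite{RV}.

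\begin{corollary}\label{corent}
For all $\ep,\delta\in(0,1)$ there is $C=C(\ep,\delta)$ such that every centered Gaussian vector $\bm X\in\R^n$ with covariance spectrum $\bm\lambda$ satisfies
\[
\Pp\Big(\max_lX_l^2\le(2-\ep)\bar\lambda\,(S-C)\Big)\le\delta.
\]
\end{corollary}

For standardized statistics, the critical value at any fixed level is thus at least $(1-o(1))\sqrt{2S}$ as $S\to\infty$. To first order, this is the critical value of $e^S$ independent tests. By \eqref{closed} and \eqref{entropy} below, the level $2\bar\lambda S$ is asymptotically attained in a suitable basis for every spectrum with $S\to\infty$ and $H'\wedge H''=o(H)$.

\appendix

\section{Auxiliary Lemmas}\label{appA}

We use the following classical facts.
\begin{itemize}
\item \emph{Anderson's inequality} \cite{And}. If $\bm X,\bm Y$ are independent centered Gaussian vectors and $K$ is closed, convex and symmetric, then $\Pp(\bm X+\bm Y\in K)\le\Pp(\bm X\in K)$.
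\item \emph{Horn's theorem} \cite{Horn}. If $\bm D$ is doubly stochastic, then some real symmetric matrix has eigenvalues $\bm\mu$ and diagonal $\bm D\bm\mu$. In particular, every real symmetric matrix is orthogonally similar to one with constant diagonal.
\item \emph{The inequalities of Ky Fan and Weyl.} For orthonormal $\bm f_i$, we have $\sum_{i\le j}\bm f_i^\top\bm A\bm f_i\le\sum_{i\le j}\lambda_i(\bm A)$. If $\bm A-\bm B$ is positive semidefinite of rank at most $m$, then $\lambda_{j+m}(\bm A)\le\lambda_j(\bm B)\le\lambda_j(\bm A)$.
\end{itemize}

We say that $\bm p'$ is a \emph{left shift} of $\bm p$ if there are $\pi_{ij}\ge0$, vanishing for $i>j$, with $\sum_i\pi_{ij}=p_j$ and $\sum_j\pi_{ij}=p_i'$. By the quantile coupling, this holds whenever the two profiles have the same total mass and the partial sums of $\bm p'$ dominate those of $\bm p$. We write $\Gamma$ for $\Gamma_L$.

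\begin{lemma}\label{lemG}
(a) $\Gamma$ is continuous, coordinatewise nondecreasing, concave and subadditive.

(b) $\Gamma(\bm p)^2\ge2\sum_ih_ip_i$. If $p_i=0$ for $i>j$, then $\Gamma(\bm p)^2\le2h_j\sum_ip_i$.

(c) If $\bm p'$ is a left shift of $\bm p$, then $\Gamma(\bm p')\le\Gamma(\bm p)$.

(d) Let $L<\infty$ and $m\ge2$. If $\bm p$ and $\bm p'$ agree in the first $m$ coordinates and have the same total mass, then $\Gamma(\bm p')\le\sqrt{L/h_m}\,\Gamma(\bm p)$.
\end{lemma}

\begin{proof}
(a) Concavity holds because $\sum_i\sqrt{w_ip_i}$ is jointly concave and the constraints are linear in $w_i=u_i^2$. The other claims are immediate.

(b) If $A=\sum_ih_ip_i>0$, take $u_i=h_i\sqrt{2p_i/A}$. The upper bound is the Cauchy--Schwarz inequality.

(c) Given a nonnegative $\bm u'\in\mathcal U_L$, put $u_j=(\sum_iu_i'^2\pi_{ij}/p_i')^{1/2}$, where the sum is over $p_i'>0$. The partial sums of $u_j^2$ are at most those of $u_i'^2$, so $\bm u\in\mathcal U_L$. By Cauchy--Schwarz, $u_j\sqrt{p_j}\ge\sum_iu_i'\pi_{ij}/\sqrt{p_i'}$. Now sum over $j$.

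(d) Multiply a maximizer for $\bm p'$ by $\sqrt{h_m/L}$. Its squared norm is then at most $2h_m$. Its part beyond index $m$ may therefore be rotated to be parallel to $(\sqrt{p_i})_{i>m}$ without leaving $\mathcal U_L$.
\end{proof}

The next lemma is a known covering property of simplices; see \cite{Fan}.

\begin{lemma}\label{lemcover}
Let $\Delta$ be the simplex of probability vectors on a finite set $\mathcal J$, and let $(C_J)_{J\in\mathcal J}$ be closed sets that cover $\Delta$. Then there is $\bm w\in\Delta$ such that $\bm w\in C_J$ whenever $w_J>0$.
\end{lemma}

\begin{proof}
For $\eta>0$, map $\bm w$ to the probability vector proportional to $((\eta-\operatorname{dist}(\bm w,C_J))_+)_J$. By Brouwer's theorem, this map has a fixed point $\bm w^\eta$, and $w_J^\eta>0$ implies $\operatorname{dist}(\bm w^\eta,C_J)<\eta$. Take a limit point as $\eta\downarrow0$.
\end{proof}

The last lemma is the rounding argument of Shmoys and Tardos \cite{ST}; see also \cite{BD}.

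\begin{lemma}\label{lemround}
Let $c_{li},y_{li}\ge0$ with $\sum_iy_{li}\le1$ for each $l$. Then there are disjoint sets $S_i$ such that $\sum_{l\in S_i}c_{li}\ge\sum_ly_{li}c_{li}-\max_lc_{li}$ for each $i$.
\end{lemma}

\begin{proof}
For each $i$, list the indices $l$ by decreasing $c_{li}$ and cut the masses $y_{li}$ into consecutive slots of mass one. The last slot may be incomplete. Any $j$ complete slots meet at least $j$ indices, so by Hall's theorem each complete slot can be given its own index among those it meets. The value of that index is at least the fractional value of the following slot. Hence only the value of the first slot can be lost, and it is at most $\max_lc_{li}$.
\end{proof}

\section{Proof of Theorem \ref{thmgeo}}\label{appB}

In this appendix, $X_l=\ip{\bm v_l}{\bm g}$ for vectors $\bm v_1,\dots,\bm v_n\in\R^d$, and $L$ is a free parameter. For an orthonormal basis $F=(\bm f_1,\dots,\bm f_d)$ and an integer $b$, define the truncated profile
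\[
\bm p^b(\bm v;F)=\big(\ip{\bm v}{\bm f_i}^2\,\mathbb I_{\{i>e^b\}}\big)_{i\le d}.
\]
We call $l$ \emph{heavy for $F$} if $\Gamma_L(\bm p^b(\bm v_l;F))\ge(1-2\ep)^{-1}$.

The proof has two steps. A truncated second moment argument, of the kind used for random energy models, shows that $\bm X$ has large coordinates if some probability measure is carried by indices that are heavy for its own eigenbasis. A fixed point argument then produces such a measure, unless some basis has few heavy indices.

\begin{lemma}\label{lemsecond}
For $\ep\in(0,1/4)$, $\delta\in(0,1)$ and $M\ge1$, there is an integer $b=b(\ep,\delta,M)\ge1$ with the following property. Let $L\in[b,\infty]$, let $\nu$ be a probability vector on $\{1,\dots,n\}$, and put $\bm C_\nu=\sum_l\nu_l\bm v_l\bm v_l^\top$. Suppose that each $l$ with $\nu_l>0$ satisfies $|\bm v_l|\le M$ and is heavy for some eigenbasis of $\bm C_\nu$, ordered by decreasing eigenvalues. Suppose also that $k=1$, or that $\max_l\nu_l\le e^{-(1-\ep)L}/(2k)$. Then $\Pp(T_k(\bm X)\le1)<\delta$.
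\end{lemma}

\begin{proof}
Only indices with $\nu_l>0$ are considered below. We take $b\ge36/\ep^2$ and increase it as needed.

\emph{Step 1: choice of shifts.} For $s=1,2,\dots$, let $\bm\Pi_s$ be the spectral projection of $\bm C_\nu/\tr\bm C_\nu$ for the interval $(e^{-s},e^{1-s}]$. Put $\bm\Pi_{\le s}=\sum_{r\le s}\bm\Pi_r$ and $\bm P=\sum_{s>b}\bm\Pi_s$. Each $\bm v_l$ is orthogonal to the kernel of $\bm C_\nu$. Define
\[
\gamma_l=\max\big\{\ip{\bm u}{\bm v_l}:\ \bm P\bm u=\bm u,\ \ |\bm\Pi_{\le s}\bm u|^2\le2(s\wedge L)\text{ for all }s\big\}.
\]
In any ordered eigenbasis, the range of $\bm\Pi_{\le s}$ is spanned by the first $j$ vectors for some $j<e^s$. In particular, a basis vector with index $i>e^b$ lies in the range of $\bm P$ or in the kernel of $\bm C_\nu$. Since $l$ is heavy, this gives the first inequality in
\begin{equation}\label{gam}
\gamma_l\ge(1-2\ep)^{-1},\qquad\gamma_l\ge\sqrt{2b}\,|\bm P\bm v_l|.
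\end{equation}
The second follows by taking $\bm u$ parallel to $\bm P\bm v_l$.

Choose a maximizer whose block $\bm\Pi_s\bm u$ is a nonnegative multiple of $\bm\Pi_s\bm v_l$ for each $s$. Delete the blocks with $|\bm\Pi_s\bm v_l|\le s^{-2}$. This lowers the value by at most $\sum_{s>b}\sqrt2\,s^{-3/2}\le3/\sqrt b\le\ep\gamma_l/2$. After multiplying by $1-\ep$, we obtain $\bm u_l=\bm P\bm u_l$ with
\begin{equation}\label{ul}
\begin{gathered}
|\bm\Pi_{\le s}\bm u_l|^2\le2(1-\ep)^2(s\wedge L),\qquad\ip{\bm u_l}{\bm v_l}\ge(1-3\ep/2)\gamma_l,\\
\bm\Pi_s\bm u_l=\beta_{ls}\bm\Pi_s\bm v_l,\qquad\beta_{ls}^2\le2s^5.
\end{gathered}
\end{equation}

\emph{Step 2: first moment.} Write $\ell(\bm u)=\exp(\ip{\bm u}{\bm g}-|\bm u|^2/2)$. Let $\mathcal S$ consist of the integers $b<s\le L$, together with $s=\infty$ if $L<\infty$. Let $A_l$ be the event that $\ip{\bm P\bm v_l}{\bm g}>1$ and
\[
\ip{\bm\Pi_{\le s}\bm u_l}{\bm g}\le|\bm\Pi_{\le s}\bm u_l|^2+\frac\ep2(s\wedge L)\qquad\text{for all }s\in\mathcal S.
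\]
Since $(1-\ep)^2+\ep/2\le1-\ep$, we have
\begin{equation}\label{trunc}
\ell(\bm\Pi_{\le s}\bm u_l)\le e^{(1-\ep)(s\wedge L)}\qquad\text{on }A_l,\text{ for all }s\in\mathcal S.
\end{equation}
Put $Z=\sum_l\nu_l\,\ell(\bm u_l)\mathbb I_{A_l}$. Under the measure with density $\ell(\bm u_l)$, the vector $\bm g-\bm u_l$ is standard Gaussian. By \eqref{gam} and \eqref{ul}, $\ip{\bm u_l}{\bm v_l}-1\ge\ep\gamma_l/2$. Under this measure, the first condition in $A_l$ therefore fails with probability at most $e^{-\ep^2b/4}$. The condition at level $s$ fails with probability at most $e^{-\ep^2(s\wedge L)/16}$. Hence
\begin{equation}\label{first}
\E Z\ge1-e^{-\ep^2b/4}-\sum_{s\ge b}e^{-\ep^2s/16}.
\end{equation}

\emph{Step 3: second moment.} Let $s(l,l')$ be the largest $s$ with $|\ip{\bm\Pi_s\bm u_l}{\bm u_{l'}}|>s^{-2}$, and let $s(l,l')=b$ if there is none. Put $I_{ll'}=\E[\ell(\bm u_l)\ell(\bm u_{l'})\mathbb I_{A_{l'}}]$, and recall that $\E[\ell(\bm u)\ell(\bm u')]=e^{\ip{\bm u}{\bm u'}}$. There are three cases for $s=s(l,l')$.
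\begin{itemize}
\item If $s=b$, then $I_{ll'}\le\exp(\sum_{r>b}r^{-2})\le e^{1/b}$.
\item If $b<s\le L$, factor $\ell(\bm u_{l'})=\ell(\bm\Pi_{\le s}\bm u_{l'})\,\ell(\bm u_{l'}-\bm\Pi_{\le s}\bm u_{l'})$. Then \eqref{trunc} gives $I_{ll'}\le e^{(1-\ep)s+1}$.
\item If $s>L$, the same bound follows from \eqref{trunc} at level $\infty$.
\end{itemize}
On the other hand,
\[
\sum_{l,l'}\nu_l\nu_{l'}\ip{\bm\Pi_s\bm v_l}{\bm v_{l'}}^2=\tr\big[(\bm\Pi_s\bm C_\nu)^2\big]\le e^{1-s}(\tr\bm C_\nu)^2\le M^4e^{1-s}.
\]
By \eqref{ul} and Markov's inequality, the pairs with $s(l,l')=s>b$ have $\nu\otimes\nu$-measure at most $4M^4s^{14}e^{1-s}$. Consequently,
\begin{equation}\label{second}
\E Z^2\le e^{1/b}+4e^2M^4\sum_{s>b}s^{14}e^{-\ep s}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{first} and \eqref{second}, we can choose $b=b(\ep,\delta,M)$ so that $\Pp(Z<1/2)\le4\E(Z-1)^2<\delta$. If $Z\ge1/2$, then at least $k$ of the events $A_l$ occur. This is clear for $k=1$. Otherwise $L<\infty$, and each term of $Z$ is at most $1/(2k)$ by \eqref{trunc}. Thus $\bm X^+=(\ip{\bm v_l}{\bm P\bm g})_{l\le n}$ satisfies $\Pp(T_k(\bm X^+)\le1)<\delta$. The set $\{T_k\le1\}$ is convex and symmetric, and $\bm X-\bm X^+$ is independent of $\bm X^+$. Anderson's inequality completes the proof.
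\end{proof}

\begin{proposition}\label{propflag}
Let $\ep\in(0,1/4)$, $\delta\in(0,1)$ and $b=b(\ep,\delta,3/\delta)$. Suppose that $\Pp(T_k(\bm X)\le1)\ge\delta$. Let $N$ be an integer, and assume either that $k=N=1$ and $L=\infty$, or that $b\le L<\infty$ and $N\ge2ke^{(1-\ep)L}$. Then there is an orthonormal basis for which at most $N+k-2$ indices are heavy.
\end{proposition}

\begin{proof}
Put $M=3/\delta$ and call $l$ \emph{short} if $|\bm v_l|\le M$. At most $k-1$ indices are not short. Indeed, suppose that there were $k$ of them. On $\{T_k(\bm X)\le1\}$, at least half of these satisfy $X_l^2\le2$, and each does so with probability at most $2/(M\sqrt\pi)$. Markov's inequality would give $\Pp(T_k(\bm X)\le1)\le4/(M\sqrt\pi)<\delta$.

Suppose that the conclusion fails. Then every orthonormal basis has at least $N$ indices that are both short and heavy. Let $\mathcal J$ be the family of $N$-element sets of short indices. For a probability vector $\bm w$ on $\mathcal J$, put $\nu_l(\bm w)=N^{-1}\sum_{J\ni l}w_J$. Let $C_J$ be the set of $\bm w$ such that all $l\in J$ are heavy for some ordered eigenbasis of $\bm C_{\nu(\bm w)}$. These sets cover the simplex. They are closed, because $O(d)$ is compact, $\Gamma$ is continuous, and a limit of ordered eigenbases is an ordered eigenbasis of the limiting matrix.

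Take $\bm w$ from Lemma \ref{lemcover}. Then $\nu(\bm w)$ satisfies the hypotheses of Lemma \ref{lemsecond}, since its entries are at most $1/N$. This contradicts $\Pp(T_k(\bm X)\le1)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeo}]
Write $K=\{\bm x:|\ip{\bm v_l}{\bm x}|\le1\text{ for all }l\ge1\}$, where $(\bm v_l)$ is dense in the polar of $K$. Apply Proposition \ref{propflag} to $\bm v_1,\dots,\bm v_n$, with $k=N=1$, $L=\infty$ and $\ep/4$ in place of $\ep$. Let $F$ be a limit point of the resulting bases as $n\to\infty$. Then $\Gamma_\infty(\bm p^b(\bm v_l;F))\le(1-\ep)^{-1}$ for every $l$, which is the claim with $j_0=\lfloor e^b\rfloor$. The statement on the ellipsoid follows because $\sum_{i>j_0}u_i^2/(2\log i)\le1$ implies $\sum_{j_0<i\le j}u_i^2\le2\log j$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{appC}

From now on, $L$ and $m$ are as in \eqref{LmH}. Averaging Lemma \ref{lemG}(b) over the rows in \eqref{var} gives $t_k^2\ge2H$. Under Assumption \ref{as}(i), we thus have
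\begin{equation}\label{basic}
L\to\infty,\qquad h_m/L\to1,\qquad t_k^2\ge2H,\qquad\bar\lambda=o(t_k^2).
\end{equation}
We fix $\ep\in(0,1/4)$ and take $n$ large.

\subsection{The lower bound}

Let $\bm U$ attain $W=W_k$. Put $\bm V=\bm U\bm\Lambda^{1/2}$, with rows $\bm v_l^\top$, and $\bm X=\bm V\bm g$. We build a matrix $\bm D\in\mathcal D$ from $\bm V$.

By Markov's inequality, $\Pp(T_k(\bm X)\le(1+\ep)W)\ge\ep/(1+\ep)$. Apply Proposition \ref{propflag} to $\bm X/\sqrt{(1+\ep)W}$ with $N=\lceil2ne^{-\ep L}\rceil$. We obtain a constant $b=b(\ep)$, a basis $F$ and a set $E$ with $|E|\le3ne^{-\ep L}$ such that
\begin{equation}\label{good}
\Gamma(\bm p^b(\bm v_l;F))\le t:=\frac{\sqrt{(1+\ep)W}}{1-2\ep}\qquad\text{for }l\notin E.
\end{equation}
Put $p_{li}=\ip{\bm v_l}{\bm f_i}^2$. By Lemma \ref{lemG}(b),
\begin{equation}\label{good2}
\sum_{i>e^b}p_{li}\le t^2\quad\text{and}\quad\sum_{i>m}p_{li}\le\frac{t^2}{2h_m}\qquad\text{for }l\notin E.
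\end{equation}
The mean of $X_l^2$ over any set of at least $k$ indices is at most $T_k(\bm X)$. Hence
\begin{equation}\label{exc}
\sum_{l\in E}|\bm v_l|^2\le\max(|E|,k)\,W\le3ne^{-\ep L}t^2.
\end{equation}
Fix a set $J\supset E$ with $|J|=\lceil n/L^2\rceil$.

\emph{The columns $i>m$.} Let $\bm R=\sum_{i>m}\bm V\bm f_i\bm f_i^\top\bm V^\top$, so that $R_{ll}=\sum_{i>m}p_{li}$. By Weyl's inequality, $\lambda_j(\bm R)\ge\lambda_{j+m}$. Let $\bm q_j$ be corresponding orthonormal eigenvectors, and put $D^0_{l,m+j}=\ip{\bm q_j}{\bm e_l}^2$ for $j\le n-m$. These columns sum to one, their row sums are at most one, and
\[
\tau_l:=\sum_{i>m}\lambda_iD^0_{li}\le R_{ll}.
\]
Obtain $(D_{li})_{i>m}$ from $\bm D^0$ by replacing each row in $J$ with the average of the rows in $J$. Both constraints are preserved. Let $\bm r_l=(\lambda_iD_{li}\mathbb I_{\{i>m\}})_i$. For $l\in J$, \eqref{good2}, \eqref{exc} and Lemma \ref{lemG}(b) give
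\begin{equation}\label{rowJ}
\Gamma(\bm r_l)^2\le2L\Big(\frac{t^2}{2h_m}+3L^2e^{-\ep L}t^2\Big)=(1+o(1))t^2.
\end{equation}

\emph{The columns $i\le m$.} Put $\bm y_l=\bm0$ for $l\in J$, and
\[
\bm y_l=\sum_{e^b<i\le m}p_{li}\bm e_i+(R_{ll}-\tau_l)\bm e_m\qquad\text{for }l\notin J.
\]
For $l\notin J$, the profile $\bm y_l+\bm r_l$ arises from $\bm p^b(\bm v_l;F)$ by a left shift followed by a redistribution of the mass beyond $m$. By Lemma \ref{lemG}(c),(d), \eqref{good} and \eqref{rowJ},
\begin{equation}\label{rows}
\max_l\Gamma(\bm y_l+\bm r_l)\le(1+o(1))t.
\end{equation}
Next, let
\[
\bm d=\sum_{l=1}^n\Big(\sum_{i\le m}p_{li}\bm e_i+(R_{ll}-\tau_l)\bm e_m\Big),\qquad\bm z=\bm d-\sum_l\bm y_l.
\]
The profile $\bm z$ has mass at most $n\bar\lambda$ on the indices $i\le e^b$. By \eqref{good2} and \eqref{exc}, its remaining mass is at most $\sum_{l\in J}\sum_{i>e^b}p_{li}=O(nt^2/L^2)$. Hence
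\begin{equation}\label{rest}
\Gamma(\bm z/n)\le\sqrt{2b\bar\lambda}+O(t/\sqrt L).
\end{equation}

The total mass of $\bm d$ is $\tr\bm\Lambda-\sum_l\tau_l=\sum_{i\le m}\lambda_i$. For $j<m$, Ky Fan's inequality gives $\sum_{i\le j}d_i=\sum_{i\le j}\bm f_i^\top\bm\Lambda\bm f_i\le\sum_{i\le j}\lambda_i$. So $(\lambda_1,\dots,\lambda_m,0,\dots,0)$ is a left shift of $\bm d$, with some plan $(\pi_{ij})$. In each profile $\bm y_l+\bm z/n$, move the fraction $\pi_{ij}/d_j$ of the mass at $j$ to $i$, and call the result $\bm x_l$. Then $\sum_lx_{li}=\lambda_i$ for $i\le m$. Put $D_{li}=x_{li}/\lambda_i$, or $D_{li}=1/n$ if $\lambda_i=0$.

Now $\bm D\in\mathcal D$, and its $l$-th profile is $\bm x_l+\bm r_l$. By Lemma \ref{lemG}(a),(c), \eqref{rows} and \eqref{rest},
\[
t_k\le\max_l\Gamma(\bm y_l+\bm r_l)+\Gamma(\bm z/n)\le(1+o(1))t+\sqrt{2b\bar\lambda}.
\]
The last term is $o(t_k)$ by \eqref{basic}. Since $\ep$ is arbitrary, $\liminf W_k/t_k^2\ge1$.

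\subsection{The upper bound}

Let $\bm D$ attain $t=t_k$ in \eqref{var}, and now put $p_{li}=\lambda_iD_{li}$. It suffices to find a centered Gaussian vector $\bm X'$ with $\E T_k(\bm X')\le(1+O(\ep))t^2$ whose covariance matrix satisfies $\lambda_i(\bm\Sigma')\ge\lambda_i$ for all $i$. Indeed, such a vector has the law of a Gaussian vector with spectrum $\bm\lambda$ plus an independent centered vector. Since $T_k$ is convex, Jensen's inequality gives $W_k\le\E T_k(\bm X')$.

\emph{Step 1: the small eigenvalues.} Let $m'$ minimize $i\lambda_i$ over $m<i\le m\sqrt{\log n}$. Then $m'=o(n)$. By \eqref{basic}, $\sum_{i>m}\lambda_i\le nt^2/(2h_m)$, while the sum of $1/i$ over this range tends to infinity. Hence there is $\eta\to0$, with $\eta>0$, such that
\begin{equation}\label{mprime}
m'\lambda_{m'}\le\eta^2nt^2/L.
\end{equation}
Let $\bm r_l=(p_{li}\mathbb I_{\{i>m'\}})_i$, and let $\tau_l$ be its total mass. By Lemma \ref{lemG}(b), $\tau_l\le t^2/(2h_m)$.

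The last $n-m'$ columns of $\bm D$ can be completed to a doubly stochastic matrix, by sharing each row's deficit equally among $m'$ new columns. By Horn's theorem, there is a symmetric matrix $\bm B_0$ with diagonal $(\tau_l)$ whose eigenvalues are $\lambda_{m'+1},\dots,\lambda_n$ and $m'$ zeros. Let $\bm Q$ project onto $m'$ eigenvectors for those zeros. Then $\bm B_0+\lambda_{m'}\bm Q$ has eigenvalues $\lambda_i\wedge\lambda_{m'}$.

By \eqref{mprime}, at most $\eta n$ indices satisfy $\lambda_{m'}Q_{ll}>\eta t^2/L$. Let $J$ be a set of size $\lceil\eta n\rceil$ that contains them. Conjugate $\bm B_0+\lambda_{m'}\bm Q$ by an orthogonal matrix that acts only on the coordinates in $J$ and makes the diagonal constant there. The resulting matrix $\bm B$ satisfies $\lambda_i(\bm B)=\lambda_i$ for $i>m'$, and
\begin{equation}\label{Bdiag}
B_{ll}\le\tau_l+\frac{\eta t^2}L\quad(l\notin J),\qquad B_{ll}\le\frac{t^2}{2h_m}+\frac{\eta t^2}L\quad(\text{all }l).
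\end{equation}

\emph{Step 2: one large eigenvalue per coordinate.} Put $\tilde h_i=\log i+1/\ep$ and $j_1=\lceil e^{1/\ep^2}\rceil$, so that $\tilde h_i\le(1+\ep)\log i$ for $i>j_1$. For $j_1<i\le m'$, define
\[
a_{li}=\max\{a\ge0:\Gamma(a\bm e_i+\bm r_l)\le t\},\qquad y_{li}=p_{li}/a_{li},
\]
with $0/0=0$. By Lemma \ref{lemG}(a),(b), $p_{li}\le a_{li}\le t^2/(2h_i)$. For $i\le j_1$, put $a_{li}=y_{li}=0$.

We claim that $y_l:=\sum_iy_{li}\le1$. Otherwise $\Gamma(y_la_{li}\bm e_i+\bm r_l)>t$ whenever $y_{li}>0$. The convex combination of these profiles with weights $y_{li}/y_l$ is coordinatewise at most $(p_{li})_i$. Concavity would then give $\Gamma((p_{li})_i)>t$, a contradiction.

Now enlarge the capacities. For $i\le m'$, put
\[
\beta_i=\frac{\ep^2t^2}{2(\tilde h_i\wedge L)},\qquad c_{li}=a_{li}+\beta_i.
\]
Then $a_{li}\le2\beta_i/\ep^2$, so $(1+\ep^2/2)a_{li}\le c_{li}\le3\beta_i/\ep^2$. For $l\notin J$, give index $i$ the share $y_{li}/(1+\ep^2/2)$ of coordinate $l$. With $Y_i=\sum_{l\in J}y_{li}$, the total $c$-value of these shares for $i>j_1$ is at least
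\[
\sum_{l\notin J}y_{li}a_{li}\ge\lambda_i-2Y_i\beta_i/\ep^2.
\]
A share of at least $\ep^2/3$ of each coordinate outside $J$ is still free, and each unit of share is worth at least $\beta_i$ to index $i$. Give $(2Y_i+3)/\ep^2$ further units to each $i>j_1$, and $\lambda_i/\beta_i+3/\ep^2$ units to each $i\le j_1$. This is possible for large $n$, because the total demand is $O(|J|+m'+n\bar\lambda/t^2)=o(n)$.

Every $i\le m'$ now has fractional value at least $\lambda_i+\max_lc_{li}$. Lemma \ref{lemround} gives disjoint sets $S_1,\dots,S_{m'}$, not meeting $J$, with $\sum_{l\in S_i}c_{li}\ge\lambda_i$. For $l\in S_i$, put $i(l)=i$ and $x_l=c_{li}$. For all other $l$, put $i(l)=1$ and $x_l=0$. Let $\bm\zeta\sim\mathcal N(\bm0,\bm B)$ be independent of $\bm g$, and define
\[
X_l'=\sqrt{x_l}\,g_{i(l)}+\zeta_l.
\]
Its covariance matrix is $\bm\Sigma'=\bm B+\sum_{i\le m'}\bm w_i\bm w_i^\top$, where the $\bm w_i$ have disjoint supports and $|\bm w_i|^2\ge\lambda_i$. The second summand gives $\lambda_i(\bm\Sigma')\ge\lambda_i$ for $i\le m'$, and the first gives it for $i>m'$.

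\emph{Step 3: the peaks of $\bm X'$.} Define
\begin{equation}\label{Phi}
\Phi(a,\tau;h)=\max\big\{u_1\sqrt a+u_2\sqrt\tau:\ u_1^2\le2h,\ u_1^2+u_2^2\le2L\big\}.
\end{equation}
This function is nondecreasing and subadditive in $(a,\tau)$. We have
\[
\Phi(a_{li},\tau_l;\tilde h_i)\le\sqrt{(1+\ep)L/h_m}\;t.
\]
For $i\le j_1$, this follows from $a_{li}=0$ and $\tau_l\le t^2/(2h_m)$. For $i>j_1$, divide a maximizer $(u_1,u_2)$ by $\sqrt{(1+\ep)L/h_m}$. Place its first entry at index $i$, and spread the second over the indices beyond $m'$, parallel to the entrywise square root of $\bm r_l$. The result lies in $\mathcal U_L$, and $\Gamma(a_{li}\bm e_i+\bm r_l)\le t$.

Also, $\Phi(\beta_i,0;\tilde h_i)=\ep t$. Together with \eqref{Bdiag}, these bounds show that for large $n$,
\begin{equation}\label{Phibound}
\Phi(x_l,B_{ll};\tilde h_{i(l)})\le(1+2\ep)t\qquad\text{for all }l.
\end{equation}

Write $\zeta_l=\sqrt{B_{ll}}\,\xi_l$, with $\xi_l$ standard normal and independent of $\bm g$. Put
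\[
\omega=\max\Big(1,\ \max_i\frac{g_i^2}{2\tilde h_i}\Big),\qquad\chi_l=\frac{g_{i(l)}^2+\xi_l^2}{2L}.
\]
The pair $(|g_{i(l)}|,|\xi_l|)/\sqrt{\max(\omega,\chi_l)}$ is feasible in \eqref{Phi} with $h=\tilde h_{i(l)}$. By \eqref{Phibound}, $X_l'^2\le(1+2\ep)^2t^2\{\omega+(\chi_l-1)_+\}$. Therefore
\[
T_k(\bm X')\le(1+2\ep)^2t^2\Big\{\omega+\frac1k\sum_{l=1}^n(\chi_l-1)_+\Big\}.
\]
Since $L\chi_l$ is standard exponential, $\E(\chi_l-1)_+=e^{-L}/L=k/(nL)$. The Mills ratio bound gives $\E(\xi^2/(2h)-1)_+\le e^{-h}h^{-3/2}$, and so
\[
\E\omega\le1+e^{-1/\ep}\sum_{i\ge1}\frac1{i(\log i+1)^{3/2}}\le1+3e^{-1/\ep}\le1+\ep.
\]
We conclude that $W_k\le(1+2\ep)^2(1+\ep+1/L)t_k^2$ for large $n$. Since $\ep$ is arbitrary, Theorem \ref{thmmain} is proved.\qed

\section{Proofs of the Remaining Results}\label{appD}

\begin{proof}[Proof of Corollary \ref{corH}]
The lower bound follows from \eqref{basic}. For the upper bound, note that $H>0$ implies $H'>0$, and put $\sigma^2=2nH'/(n-m)$. Spread each column $i\le m$ of $\bm D$ uniformly over its own set of $n_i=\lfloor2h_i\lambda_i/\sigma^2\rfloor+1$ rows. These sets can be disjoint, because $\sum_{i\le m}n_i\le n$. Put $D_{li}=1/n$ for $i>m$. By Lemma \ref{lemG}(a),(b),
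\[
t_k\le\sigma+\Big(\frac{2L}n\sum_{i>m}\lambda_i\Big)^{1/2}\le\sigma+\sqrt{2H''L/h_m}=(1+o(1))\big(\sqrt{2H'}+\sqrt{2H''}\big).
\]
Now apply Theorem \ref{thmmain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprop}]
Normalize $\bar\lambda=1$, and let $\bm X=\bm U\bm\Lambda^{1/2}\bm g$. We have $T_k(\bm X)=\min_{\tau\ge0}G(\tau)$, where $G(\tau)=\tau+k^{-1}\sum_l(X_l^2-\tau)_+$. The claimed limit is
\[
e_\kappa=\min_{\tau\ge0}\{\tau+\kappa^{-1}\E(\xi^2-\tau)_+\},
\]
and the minimum is attained at $\tau=q$. A basis with equal variances exists by Horn's theorem, and for any such basis $\E T_k(\bm X)\le\E G(q)\to e_\kappa$.

For an arbitrary $\bm U$, convexity of $a\mapsto\E(a\xi^2-\tau)_+$ gives $\E G(\tau)\ge e_\kappa-o(1)$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}G(\tau)\le4\lambda_1n/k^2\to0$. Moreover, $G$ is $(n/k)$-Lipschitz and $G(\tau)\ge\tau$. A finite grid in $[0,e_\kappa]$ now shows that $\Pp(T_k(\bm X)\ge e_\kappa-\ep)\to1$ for every $\ep>0$, uniformly in $\bm U$. Since $T_k\ge0$, the lower bound follows.
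\end{proof}

\begin{proof}[Proof of Example \ref{ex2}]
The right side of \eqref{spike} equals $\Phi(\alpha,1;\vartheta L)^2/(2L)$. The choice $D_{li}=1/n$ gives $t_k\le\Phi(\alpha+r/n,1;\vartheta L)$.

Conversely, take an optimal $\bm D$. Let $x_l$ and $\tau_l$ be the masses of its $l$-th profile on $r/L<i\le r$ and on $i>m$. Their averages over $l$ tend to $\alpha$ and $1$. The row constraint gives $\tau_l\le1$, so for fixed $\eta>0$ only $o(n)$ rows have $\tau_l<1-\eta$. Lemma \ref{lemG}(b) and $t_k^2=O(L)$ give $\max_lx_l=O(1)$. Hence some row has $\tau_l\ge1-\eta$ and $x_l\ge\alpha-\eta$. Since $\log(r/L)\sim\vartheta L$ and $h_m\sim L$, this row gives $t_k\ge(1-o(1))\Phi(\alpha-\eta,1-\eta;\vartheta L)$. Let $\eta\downarrow0$ and apply Theorem \ref{thmmain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corflat}]
Fix $\ep\in(0,1/4)$ and $\delta\in(0,1)$, and let $b=b(\ep,\delta,1)$. Put $G=\Gamma(\bm\lambda/n)$. By Lemma \ref{lemG}(b), $G^2\ge2H$, so $\bar\lambda=o(G^2)$. Let $\bm v_l^\top$ be the rows of $\bm U\bm\Lambda^{1/2}/((1-3\ep)G)$, and let $\nu$ be uniform. The coordinate basis $F$ is an ordered eigenbasis of $\bm C_\nu$. For all $l$, we have $|\bm v_l|=o(1)$ and, for large $n$,
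\[
\Gamma(\bm p^b(\bm v_l;F))\ge\frac{G-\sqrt{2b\bar\lambda}}{(1-3\ep)G}\ge\frac1{1-2\ep}.
\]
Also $1/n\le e^{-(1-\ep)L}/(2k)$ once $e^{\ep L}\ge2$. Lemma \ref{lemsecond} gives $\Pp(T_k(\bm U\bm\Lambda^{1/2}\bm g)\le(1-3\ep)^2G^2)<\delta$. Since $\ep$ and $\delta$ are arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corent}]
Let $\eta\in(0,1)$. The bound $\rho_i\le1/i$ and Gibbs' inequality for the weights $i^{-1-\eta}$ give
\begin{equation}\label{entropy}
\sum_i\rho_i\log i\ \le\ S\ \le\ (1+\eta)\sum_i\rho_i\log i+\log(1+1/\eta).
\end{equation}
Write $\bm X=\bm V\bm g$ with $\bm V^\top\bm V=\bm\Lambda$, and suppose that $\Pp(\max_l|X_l|\le t)\ge\delta$. Apply Theorem \ref{thmgeo}, with parameters $\eta$ and $\delta$, to $K=\{\bm x:\max_l|\ip{\bm v_l}{\bm x}|\le t\}$. Since $K$ contains the stated ellipsoid,
\[
2(1-\eta)^2\sum_{i>j_0}\ip{\bm v_l}{\bm f_i}^2\log i\le t^2\qquad\text{for every }l.
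\]
Average over $l$. The weights $\mathbb I_{\{i>j_0\}}\log i$ are nondecreasing, so Ky Fan's inequality and summation by parts give
\[
t^2\ge\frac{2(1-\eta)^2}n\sum_{i>j_0}\lambda_i\log i\ge2(1-\eta)^2\bar\lambda\Big(\sum_i\rho_i\log i-\log j_0\Big).
\]
Choose $\eta$ with $2(1-\eta)^2/(1+\eta)=2-\ep$. By \eqref{entropy}, $t^2>(2-\ep)\bar\lambda(S-C)$ for a suitable $C=C(\ep,\delta)$, which proves the corollary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} T.~W. Anderson (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} \textbf{6}, 170--176.

\bibitem{QuaRot} S.~Ashkboos et al. (2024). QuaRot: outlier-free 4-bit inference in rotated LLMs. \emph{Adv. Neural Inf. Process. Syst.} \textbf{37}.

\bibitem{BD} I.~Bez\'akov\'a and V.~Dani (2005). Allocating indivisible goods. \emph{ACM SIGecom Exch.} \textbf{5}, 11--18.

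\bibitem{CCP} D.~Capocaccia, M.~Cassandro and P.~Picco (1987). On the existence of thermodynamics for the generalized random energy model. \emph{J. Stat. Phys.} \textbf{46}, 493--505.

\bibitem{QuIP} J.~Chee, Y.~Cai, V.~Kuleshov and C.~De Sa (2023). QuIP: 2-bit quantization of large language models with guarantees. \emph{Adv. Neural Inf. Process. Syst.} \textbf{36}.

\bibitem{Che} J.~M. Cheverud (2001). A simple correction for multiple comparisons in interval mapping genome scans. \emph{Heredity} \textbf{87}, 52--58.

\bibitem{Der} B.~Derrida (1985). A generalization of the random energy model which includes correlations between energies. \emph{J. Physique Lett.} \textbf{46}, 401--407.

\bibitem{DR} A.~Dvoretzky and C.~A. Rogers (1950). Absolute and unconditional convergence in normed linear spaces. \emph{Proc. Natl. Acad. Sci. USA} \textbf{36}, 192--197.

\bibitem{Fan} K.~Fan (1968). A covering property of simplexes. \emph{Math. Scand.} \textbf{22}, 17--20.

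\bibitem{GJL} M.~Gao, Z.~Ji and C.~Liu (2026). A correlation-gap bound for nonlinear Gaussian PCA. arXiv:2607.15035.

\bibitem{Horn} A.~Horn (1954). Doubly stochastic matrices and the diagonal of a rotation matrix. \emph{Amer. J. Math.} \textbf{76}, 620--630.

\bibitem{KT} B.~Kashin and L.~Tzafriri (1995). Lower estimates for the supremum of some random processes. \emph{East J. Approx.} \textbf{1}, 125--139.

\bibitem{LJ} J.~Li and L.~Ji (2005). Adjusting multiple testing in multilocus analyses using the eigenvalues of a correlation matrix. \emph{Heredity} \textbf{95}, 221--227.

\bibitem{LT} A.~E. Litvak and K.~Tikhomirov (2018). Order statistics of vectors with dependent coordinates, and the Karhunen--Lo\`eve basis. \emph{Ann. Appl. Probab.} \textbf{28}, 2083--2104.

\bibitem{Spin} Z.~Liu et al. (2024). SpinQuant: LLM quantization with learned rotations. arXiv:2405.16406.

\bibitem{MZ} S.~Mallat and O.~Zeitouni (2011). A conjecture concerning optimality of the Karhunen--Lo\`eve basis in nonlinear reconstruction. arXiv:1109.0489.

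\bibitem{MP} M.~B. Marcus and G.~Pisier (1981). \emph{Random Fourier Series with Applications to Harmonic Analysis}. Princeton Univ. Press.

\bibitem{RV} O.~Roy and M.~Vetterli (2007). The effective rank: a measure of effective dimensionality. \emph{Proc. 15th European Signal Processing Conference}, 606--610.

\bibitem{SZ} R.~Salem and A.~Zygmund (1954). Some properties of trigonometric series whose terms have random signs. \emph{Acta Math.} \textbf{91}, 245--301.

\bibitem{SS} G.~Schechtman and M.~Schmuckenschl\"ager (1995). A concentration inequality for harmonic measures on the sphere. In \emph{Geometric Aspects of Functional Analysis}, Oper. Theory Adv. Appl. \textbf{77}, 255--273. Birkh\"auser.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos (1993). An approximation algorithm for the generalized assignment problem. \emph{Math. Program.} \textbf{62}, 461--474.

\bibitem{Tal} M.~Talagrand (1987). Regularity of Gaussian processes. \emph{Acta Math.} \textbf{159}, 99--149.

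\end{thebibliography}

\end{document}
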